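\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\cW}{\mathcal W}\newcommand{\cD}{\mathcal D}\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}\newcommand{\cS}{\mathcal S}\newcommand{\cY}{\mathcal Y}
\newcommand{\cF}{\mathcal F}\newcommand{\cP}{\mathcal P}\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}\newcommand{\cN}{\mathcal N}\newcommand{\cI}{\mathcal I}
\newcommand{\bA}{\mathbb A}\newcommand{\bn}{\mathbf n}\newcommand{\bc}{\mathbf c}
\newcommand{\sN}{\mathsf N}\newcommand{\sS}{\mathsf S}\newcommand{\sL}{\mathsf L}
\newcommand{\sE}{\mathsf E}\newcommand{\sD}{\mathsf D}\newcommand{\sK}{\mathsf K}
\newcommand{\sT}{\mathsf T}\newcommand{\ls}{\lesssim}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
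\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Stochastic Cahn-Hilliard equation for all positive noise exponents]
{The sharp interface limit for the stochastic Cahn-Hilliard equation
for all positive noise exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Cahn-Hilliard equation in dimensions $d=2,3$, with interface
width $\eps$ and additive noise of strength $\eps^\sigma$. For trace-class noise
we prove that the sharp interface limit is the deterministic Hele-Shaw problem for
every $\sigma>0$, as long as that problem has a smooth solution. This range is
optimal, and the error in $H^{-1}$ is of order $\eps^\sigma$ up to logarithms. In
particular, the stochastic limit conjectured by Antonopoulou, Bl\"omker and Karali
for $\sigma=1$ does not occur. For their class of $H^{-1}$-valued noise we lower
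the thresholds $\sigma>23/3$ and $\sigma>11$ to $\sigma>1$. For space-time white
noise we obtain $\sigma>d/2$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\cD\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded domain with smooth
boundary. This paper concerns the limit $\eps\to0$ in the stochastic Cahn-Hilliard
equation
\begin{equation}\label{main}
\partial_tu=\Delta\mu(u)+\eps^\sigma\dot\cW,\qquad
\mu(u):=-\eps\Delta u+\eps^{-1}f'(u),
\end{equation}
on a time interval $[0,T]$, with the Neumann conditions
\begin{equation}\label{bc}
\partial_nu=\partial_n\Delta u=0\quad\text{on }\partial\cD .
\end{equation}
Here $f(u)=\frac14(u^2-1)^2$, and the Gaussian noise $\dot\cW$ is white in time.
The equation goes back to Cook \cite{Cook} and describes phase separation in a
binary alloy. The concentration $u=u_\eps$ is close to $\pm1$ except in layers of
width $\eps$.

Without noise, the layers converge to hypersurfaces $\Gamma(t)$ that solve the
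Hele-Shaw (or Mullins-Sekerka) problem
\begin{equation}\label{HS}
\left\{\begin{aligned}
&\Delta v=0\ \text{ in }\cD\setminus\Gamma(t),&&\partial_nv=0\ \text{ on }\partial\cD,\\
&v=\lambda\kappa\ \text{ on }\Gamma(t),&&V=\tfrac12(\partial_nv^+-\partial_nv^-)\ \text{ on }\Gamma(t).
\end{aligned}\right.
\end{equation}
Here $\kappa$ is the mean curvature, $V$ is the normal velocity and $\lambda>0$ is a
constant. We ask how small $\sigma$ can be before the noise changes this limit.

\subsection{Interfaces and noise}
The limit \eqref{HS} was derived formally by Pego \cite{Pego}. Alikakos, Bates and
Chen \cite{ABC} proved it for smooth interfaces, by combining approximate solutions
of arbitrary order with a spectral estimate of Chen \cite{Ch94}.

Antonopoulou, Bl\"omker and Karali \cite{ABK} extended this method to \eqref{main}
with an $H^{-1}$-valued Wiener process. They obtained the limit \eqref{HS} for
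$\sigma$ above a threshold, which they give as $23/3$ for $d=2$ and about $11$ for
$d=3$. They conjectured that \eqref{HS} is the limit for all $\sigma>1$, and that
for $\sigma=1$ the curvature law changes to $v=\lambda\kappa+\cW$. Space-time white
noise on a cube was treated by Ba\v nas, Yang and Zhu \cite{BYZ} for $d=2$ and
$\sigma>107/12$, and by Ba\v nas and Mukam \cite{BM} for $d=2,3$ and large
$\sigma$. All these proofs linearize around a deterministic approximation. They
therefore need the noise to move the interface by much less than its width.

For smaller $\sigma$, Yang and Zhu \cite{YZ} considered $H^1$-valued noise. They
showed that for $\sigma>1/2$ subsequential limits are varifold solutions in the
sense of \cite{Ch96}. They identified the limit with \eqref{HS} in the radial case,
and conjectured this in general for $\sigma\ge1/2$. For noise that is mollified in
time, their weak convergence result covers $\sigma>0$. The computations in
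\cite{ABNP} indicate a deterministic limit for $\sigma\ge1$ and a stochastic one
for $\sigma=0$.

\subsection{Main results}
We prove convergence to the smooth solution of \eqref{HS}, with a rate and without
any symmetry, in the following cases (Theorem \ref{thm:main}):
\begin{itemize}
\item for trace-class noise and \emph{every} $\sigma>0$;
\item for the $H^{-1}$-valued noise of \cite{ABK} and every $\sigma>1$;
\item for space-time white noise and every $\sigma>d/2$.
\end{itemize}
The first range is optimal, and the rate is sharp up to logarithms (Theorem
\ref{thm:sharp}). Thus the conjecture of \cite{ABK} for $\sigma>1$ is true, and
their conjecture for $\sigma=1$ is false. For the initial data considered here, we
also obtain the convergence of the interface conjectured in \cite{YZ}. We do not
identify the limit at $\sigma=0$, and we do not claim that the last two thresholds
are optimal.

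For $\sigma<1$ the noise moves the interface by much more than $\eps$. For
$\sigma<1/2$ the chemical potential is in addition expected to be unbounded. We
deal with the first problem by coordinates that follow the interface, in the manner
of Hanzawa \cite{Ha}. We deal with the second by using the oscillation of the
potential in time, through a dyadic argument as in Young's integration theory
\cite{Yo}. The approximate solution comes from \cite{ABC}, and our coercivity
estimate is a version of that in \cite{Ch94}; compare also \cite{AM}. We subtract a
stochastic convolution as in \cite{DPD,BYZ}, but only at very small scales.

\subsection{Outline of the paper}
Section \ref{sec:formal} explains formally why the critical exponent is $\sigma=0$.
Section \ref{sec:main} contains the assumptions and the results, and Section
\ref{sec:proof} contains the proofs.

\section{Formal asymptotics}\label{sec:formal}

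This section is heuristic and is not used in the proofs. We take $\cW$ smooth in
space. Throughout the paper $q(z)=\tanh(z/\sqrt2)$ is the profile that solves
$q''=f'(q)$.

\subsection{Outer expansion}
Away from the interface write $u=\pm1+w$. Then $\mu\approx2w/\eps$ and
\[
\tfrac\eps2\,d\mu\approx\Delta\mu\,dt+\eps^\sigma d\cW .
\]
So the noise causes fluctuations of size $\eps^{\sigma+1/2}$ in $w$ and of size
$\eps^{\sigma-1/2}$ in $\mu$, with correlation time $\eps$. Over a time $\tau\gg\eps$
the latter average to $\eps^\sigma\tau^{-1/2}$. The noise therefore acts as a source
of size $\eps^\sigma$ in the Laplace equation of \eqref{HS}, and it should move the
interface by $\eps^\sigma$.

\subsection{Inner expansion}
For $\sigma=1$, the substitution $u=\hat u+\eps\cW$ of \cite{ABK} produces the term
$f''(q)\cW$ in the equation for the first inner corrector. The solvability
condition tests this equation with $q'$, and
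\[
\int_{\mathbb R}f''(q)\,q'\,dz=f'(1)-f'(-1)=0 .
\]
Hence $\cW$ drops out of the curvature law. The conjectured law arises if $f''(q)$
is instead evaluated at $z=0$.

\section{The sharp interface limit}\label{sec:main}

From now on $\Delta$ is the Neumann Laplacian, $\|\cdot\|$ is the norm of
$L^2(\cD)$, and $\|\cdot\|_{-1}$ is the norm of $H^{-1}:=(H^1(\cD))'$.

\begin{assumption}\label{ass:W}
$\cW$ is a (possibly cylindrical) Wiener process with covariance $Q$, and one of
the following holds:
\begin{enumerate}
\item[(a)] $\operatorname{trace}((1-\Delta)^{-\vartheta}Q)<\infty$ for some
$\vartheta\in[0,1]$;
\item[(b)] $Q$ is bounded on $L^2(\cD)$; we then put $\vartheta=d/2$.
\end{enumerate}
\end{assumption}

Trace-class noise is case (a) with $\vartheta=0$. The noise of \cite{ABK} is case
(a) with $\vartheta=1$, and space-time white noise falls under (b). The noise need
not conserve mass.

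A solution of \eqref{main}, \eqref{bc} is a process with paths in
$C([0,T];H^{-1})\cap L^4((0,T)\times\cD)$ that satisfies the equation tested with
the Neumann eigenfunctions. Solutions are pathwise unique: test the equation for a
difference with its inverse Laplacian and use $f''\ge-1$. For existence see
\cite{DPD}. Our proof constructs the solution on the event where the estimates are
claimed.

\begin{assumption}\label{ass:G}
Problem \eqref{HS} has a smooth solution on $[0,T]$ with closed hypersurfaces
$\Gamma(t)\subset\cD$.
\end{assumption}

Let $\Gamma=\Gamma(0)$. In a tube $\{|r|<4r_0\}$ around $\Gamma$ we use the signed
distance $r$ and the projection $s\in\Gamma$ as coordinates. Put
$e_\eps=e^{-c_0|r|/\eps}$ in the tube and $e_\eps=0$ outside it, where
$c_0\in(0,\frac12]$ is small. We write $g\in\cO(\beta_1,\beta_2)$ if, in the tube
and uniformly in $\eps$,
\[
|\partial_r^j\partial_{s,t}^\beta g|\le C(\beta_1\eps^{-j}e_\eps+\beta_2)
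\]
for all derivatives up to a fixed large order.

The next theorem collects the properties of the approximation of Alikakos, Bates
and Chen that we need. They are read off from the inner, outer and boundary layer
expansions and the matching conditions in \cite[Section 4]{ABC}. See
\cite[Section 4]{AS} for another account of the construction.

\begin{theorem}[\cite{ABC}]\label{thm:abc}
Let Assumption \ref{ass:G} hold and let $K>0$. For small $\eps$ there are smooth
functions $u^A_\eps,\mu^A_\eps$ with
$\partial_nu^A_\eps=\partial_n\mu^A_\eps=0$ on $\partial\cD$ and
\[
\partial_tu^A_\eps=\Delta\mu^A_\eps,\qquad \mu^A_\eps=\mu(u^A_\eps)+r^A_\eps,\qquad
\sup_t\|r_\eps^A\|_{C^2}\le C\eps^K .
\]
There are also uniformly smooth hypersurfaces $\Gamma_\eps(t)$, within $O(\eps)$ of
$\Gamma(t)$, with the following property. Let $\Theta_t$ be uniformly smooth
diffeomorphisms of $\overline\cD$ that equal the identity near $\partial\cD$,
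satisfy $\Theta_0=\mathrm{id}+O(\eps)$, and map the normal segments of $\Gamma$ in
the tube isometrically onto those of $\Gamma_\eps(t)$. Then
$\bar u=u^A_\eps\circ\Theta$ and $\bar\mu=\mu^A_\eps\circ\Theta$ satisfy
\begin{equation}\label{struct}
\bar u-q(r/\eps)\in\cO(\eps,\eps),\qquad
\bar\mu,\ \mu(u^A_\eps)\circ\Theta\in\cO(\eps,1).
\end{equation}
Outside $\{|r|<r_0\}$ they satisfy
$|(\eps\nabla)^j\partial_t^i(\bar u\mp1)|\le C\eps$ for $j\le2$ and $i\le1$.
\end{theorem}

The residual is bounded in $C^0$ in \cite{ABC}, to any prescribed order. The $C^2$
bound follows by interpolation, because each derivative costs only $\eps^{-1}$.

\subsection{Statement of the Main Theorem}
We estimate the error
\[
R:=u_\eps-u^A_\eps .
\]

\begin{theorem}[Main Theorem]\label{thm:main}
Let $d\in\{2,3\}$, let Assumptions \ref{ass:W} and \ref{ass:G} hold, and let
\[
\sigma>\vartheta .
\]
Take $u^A_\eps$ from Theorem \ref{thm:abc} with $K\ge\sigma$, and let $u_\eps$ solve
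\eqref{main}, \eqref{bc} with $u_\eps(0)=u^A_\eps(0)$. Put
$\delta=|\log\eps|^8\eps^{\sigma-\vartheta}$. There is a constant $C$, and for every
$\ell>0$ a constant $C_\ell$, such that with probability at least
$1-C_\ell\eps^\ell$
\begin{align*}
\sup_{t\le T}\|R(t)\|_{-1}&\le C\delta,\\
\sup_{t\le T}\|R(t)\|_{L^p}&\le C\delta\max(\eps,\delta)^{\frac1p-1}
&&(1\le p\le4),\\
\|R\|_{L^2(0,T;H^1)}&\le C\delta\eps^{-3/2}&&\text{in case {\rm(a)}}.
\end{align*}
In particular, uniformly on $[0,T]$, the solution $u_\eps(t)$ is within
$C(\eps+\delta)^{1/p}$ in $L^p$ of the function that equals $\pm1$ on the two sides
of $\Gamma(t)$.
\end{theorem}

For $\vartheta=1$ these bounds are stronger than the three bounds of
\cite[Theorem 3.10]{ABK} wherever those apply.

The range $\sigma>0$ for trace-class noise cannot be enlarged. Indeed, if $\cW(t)$
is a real Brownian motion, constant in space, then
$\int_\cD R\,dx=\eps^\sigma|\cD|\cW(t)$, which does not tend to zero for
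$\sigma\le0$. The next result also covers mass-conserving noise.

\begin{theorem}\label{thm:sharp}
In Theorem \ref{thm:main} let $\vartheta=0$, and assume that
$\langle Q\phi,\phi\rangle>0$ for all $\phi\ne0$ of mean zero. Then
\[
\mathbb P\Big(\sup_{t\le T}\|R(t)\|_{-1}\ge|\log\eps|^{-12}\eps^\sigma\Big)\to1
\qquad\text{as }\eps\to0 .
\]
\end{theorem}

\begin{remark}
Let $\sigma=1$ and let $\cW$ be continuous in space. By Theorem \ref{thm:main} the
limiting interface is $\Gamma(t)$. Suppose that it also solved the problem of
\cite[Conjecture 3.4]{ABK}, with a potential $v'$ equal to $\lambda\kappa+\cW$ on
$\Gamma(t)$. Then $v'-v$ would have no jump in its normal derivative. It would thus
be harmonic in $\cD$ with Neumann data zero, and so constant. Hence $\cW(t)$ would
be constant along $\Gamma(t)$. This fails almost surely for noise as in Theorem
\ref{thm:sharp}.
\end{remark}

\begin{remark}
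The proof of Theorem \ref{thm:main} uses $\sigma>\vartheta$ only through
$\eps^{\sigma-\vartheta}\le|\log\eps|^{-16}$. For trace-class noise it therefore
also applies to the noise strength $|\log\eps|^{-16}$.
\end{remark}

\section{The proof of the Main Theorem}\label{sec:proof}

\subsection{Idea of proof}
The argument is pathwise and has four steps.
\begin{enumerate}
\item Remove from the noise the scales below $\eps$ in space and below $\eps^3$ in
time.
\item Write the rest of the solution as a layer around a graph $h$, plus a
remainder $w$ that nearly vanishes on the interface. The nonlinear terms are then
quadratic, with no loss of powers of $\eps$.
\item Estimate the linearized system, losing only logarithms.
\item Close the estimates by a continuity argument.
\end{enumerate}

We put
\[
\Lambda=|\log\eps|,\qquad\rho=\eps^{\sigma-\vartheta},
\]
and take $\eps$ small. Norms in time refer to an interval $[0,T']\subset[0,T]$. The
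constants in $\ls$ do not depend on $\eps$, on $T'$ or on the path of the noise.
The norm of $C^{1/2}E$ is the supremum norm plus the H\"older seminorm with values
in $E$. We write $\|g\|_{k,\eps}=\|(1-\eps^2\Delta)^{k/2}g\|$, and $H^1_\eps$ for
$H^1$ with the norm $\|\cdot\|_{1,\eps}$. By $\dv G$ we mean the functional
$\phi\mapsto-\int G\cdot\nabla\phi$ on $H^1$.

\subsection{Splitting of the noise}
Let $\Pi$ be the spectral projection of $-\Delta$ onto $[0,M\eps^{-2}]$, where the
constant $M\ge1$ is fixed in Lemma \ref{lem:split}. Let $\tau_j=2^{-j}T$, and choose
$j_*$ with $\tau_{j_*}\sim\eps^3$. Let $B^{(j)}$ be the piecewise linear
interpolation of $\eps^\sigma\Pi\cW$ with mesh $\tau_j$. Put $B_0=B^{(0)}$,
$B_j=B^{(j)}-B^{(j-1)}$ and
\[
B=\sum_{j=0}^{j_*}B_j,\qquad Y=\eps^\sigma\Pi\cW-B,\qquad
Z_0(t)=\eps^\sigma\int_0^te^{-\eps(t-t')\Delta^2}(1-\Pi)\,d\cW(t').
\]
We measure the small scales in the norm
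\[
|Z|_*:=\eps^{-3/2}\|Z\|+\eps^{-3/4}\|Z\|_{L^4}\ls\eps^{-3/2}\|Z\|_{3/4,\eps}.
\]

\begin{lemma}\label{lem:noise}
With probability at least $1-C_\ell\eps^\ell$, for all $t$ and all $j\le j_*$,
\[
\tau_j^{-1/2}\|B_j\|_{1,\eps}+\tau_j^{1/2}\|\dot B_j\|_{1,\eps}+|Y|_*+|Z_0|_*\ls\Lambda\rho .
\]
In case {\rm(a)} also $\|Z_0\|_{L^2H^1}\ls\Lambda\rho\,\eps^{1/2}$.
\end{lemma}

\begin{proof}
Let $(\lambda_k,e_k)$ be the eigenpairs of $-\Delta$. Put $x_k=\eps^2\lambda_k$ and
$Q_k=\mathbb E\langle\cW(1),e_k\rangle^2$. In case (a) we have
$\sum(1+x_k)^{-1}Q_k\ls\eps^{-2\vartheta}$. In case (b) we use the standard bound
$\sum_{\lambda_k\le\lambda}e_k(x)^2\ls\lambda^{d/2}$. In both cases
$\eps^{2\sigma}\mathbb E\|\Pi\cW(1)\|^2\ls\rho^2$. So the expected $L^2$-oscillation
of $\eps^\sigma\Pi\cW$ over a time $\tau$ is $\ls\rho\tau^{1/2}$. On the range of
$\Pi$ the norms $\|\cdot\|_{k,\eps}$ are all equivalent.

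The $k$-th coefficient of $Z_0$ is an Ornstein-Uhlenbeck process with rate
$\eps^{-3}x_k^2$ and variance at most $\eps^{2\sigma+3}x_k^{-2}Q_k$. We use
$\min(1,x^2\tau)\le x^{1/8}\tau^{1/16}$. In case (a) this gives
\[
\mathbb E\|Z_0(t)\|_{1,\eps}^2\ls\eps^3\rho^2,\qquad
\mathbb E\|Z_0(t)-Z_0(t')\|_{3/4,\eps}^2\ls\eps^3\rho^2(\eps^{-3}|t-t'|)^{1/16}.
\]
In case (b) the same bounds hold for the variances at each point $x$. By the
equivalence of Gaussian moments and Kolmogorov's criterion, the expected supremum
of $|Z_0|_*$ over an interval of length $\eps^3$ is $\ls\rho$.

A Gaussian norm exceeds $\Lambda$ times its mean with probability at most
$Ce^{-c\Lambda^2}$. Only $O(\eps^{-3})$ intervals are involved, so a union bound
proves the lemma.
\end{proof}

From now on we fix a path in this event. We look for $u_\eps=\tilde u+Z$ with
$Z=Y+Z_0+Z_1$. With $\cN=f'(\tilde u+Z)-f'(\tilde u)$, we require
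\begin{equation}\label{split}
\begin{aligned}
&\partial_t\tilde u=\Delta\tilde\mu+\dot B,\qquad \tilde\mu=\mu(\tilde u)+S_e,\qquad
S_e=-\eps\Delta Y+\eps^{-1}\Pi\cN,\\
&\partial_tZ_1+\eps\Delta^2Z_1=\eps^{-1}\Delta(1-\Pi)\cN ,
\end{aligned}
\end{equation}
with $\tilde u(0)=u^A_\eps(0)$, $Z_1(0)=0$ and Neumann conditions. Adding the
equations shows that $\tilde u+Z$ then solves \eqref{main}.

\begin{lemma}\label{lem:split}
System \eqref{split} has a local solution with $\tilde u-u^A_\eps\in C_tH^3$ and
$Z_1\in C_tH^1$. It can be continued as long as these norms stay bounded. If
$|\tilde u|\le2$, $\|\tilde u\|_{H^2}\le\eps^{-C}$ and $|Z_1|_*\le\frac12$ on
$[0,T']$, then on this interval
\begin{gather}
\eps^{-3/2}\|Z_1\|_{1,\eps}+\eps^{-1/2}\|S_e\|_{1,\eps}\ls\Lambda\rho,\label{Se}\\
\|\tilde u-u^A_\eps\|_{H^{25/8}}+\|\partial_t(\tilde u-u^A_\eps)\|_{H^{-7/8}}\le\eps^{-C'}.
\label{crude}
\end{gather}
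\end{lemma}

\begin{proof}
Convolution with $e^{-\eps t\Delta^2}$ gains any number of derivatives less than
four. The equation for $\tilde u-u^A_\eps$ is forced by $\dot B$ and by the
Laplacian of $\eps^{-1}(f'(\tilde u)-f'(u^A_\eps))-r^A_\eps+S_e\in H^{5/4}$. Also
$\cN\in L^{4/3}\subset H^{-3/4}$. The contraction principle gives the local
solution. Under the stated hypotheses, $|Z|_*\le1$ and
\[
\|\cN\|_{-3/4,\eps}\ls\|Z\|+\|Z\|_{L^4}^2+\eps^{-3/4}\|Z\|_{L^4}^3\ls\eps^{3/2}|Z|_* .
\]
Since $\int_0^\infty\sup_{x\ge M}x^{15/8}e^{-x^2\tau}d\tau\ls M^{-1/8}$, Duhamel's
formula gives
\[
|Z_1|_*\ls\eps^{-3/2}\|Z_1\|_{1,\eps}\ls M^{-1/8}\sup_t|Z|_* ,
\]
with constants independent of $M$. We fix $M$ so large that the contribution of
$Z_1$ to the right side can be absorbed. Then \eqref{Se} follows. The smoothing
property above then gives \eqref{crude}.
\end{proof}

\subsection{Coordinates and norms}
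Let $\chi(r)\in[0,1]$ be a cut-off that equals $1$ for $|r|\le r_0$ and is supported
in $|r|<2r_0$. Put $\bn=\nabla r$ and $\theta=\chi\eps^{-1}q'(r/\eps)$, so that
$\bar u_r-\theta\in\cO(1,\eps)$. In the tube we write $dx=\omega\,dr\,ds$.

Let $X_1,\dots,X_d$ be the tangential parts of the coordinate fields on $\Gamma$,
so that $\Delta_\Gamma=\sum_{i\ge1}X_i^2$. We extend them independently of $r$ to
$|r|\le2r_0$, and cut them off with a function of $r$ inside the tube. We put
$X_0=\mathrm{id}$. Sums over $i$ include $i=0$.

Let $\sD=(1-\Delta_\Gamma)^{1/2}$, and let $\pi$ be its spectral projection onto
$[1,\eps^{-1}]$. A \emph{height} is a function $h=\pi h$ on $\Gamma$. Its extension
is
\[
\eta=\sE h:=\chi(r)\varphi(r\sD)h,
\]
where $\varphi\in C_c^\infty(\mathbb R)$ equals $1$ on $[-1,1]$. Then $\eta=h$ for
$|r|\le\eps$, and the spectral theorem gives
\begin{equation}\label{ext}
\|\eta\|_{H^{k+1/2}}\ls\|h\|_{H^k},\quad
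\sup_r\|\nabla^k\eta\|_{L^2(\Gamma)}\ls\|h\|_{H^k},\quad
\|h\|_{H^{k+1}}\ls\eps^{-1}\|h\|_{H^k}.
\end{equation}
The first bound holds for all real $k\ge-\frac12$. The function $\eta_r/r$ obeys
the same bounds as $\nabla^2\eta$.

Fix an even function $0\le\zeta\in C_c^\infty(-1,1)$, $\zeta\ne0$, and put
$\langle w\rangle(s)=\int w\,\zeta(r/\eps)\,dr$. We call $w$ \emph{normalized} if
$\pi\langle w\rangle=0$.

We use the following norms in space:
\begin{align*}
\|w\|_{\cV_0}&=\eps^{-1/2}\|w\|_{1,\eps},&
\|\xi\|_\cV&=\inf_{\xi=g(s)\theta+w}\big(\|g\|_{H^1(\Gamma)}+\|w\|_{\cV_0}\big),\\
\|S\|_\cS&=\eps^{1/2}\|S\|_{H^1}+\|S\|_{L^2(\Gamma)},&
\|w\|_\cY&=\eps^{-1}\|w\|_\cS+\eps^{3/2}\|w\|_{H^3},\\
\|P\|_\cP&=\|P\|_{L^6}+\sum\nolimits_i\|X_iP\|,&
\|F\|_\cF&=\inf_{F=F_1+F_2\theta}\big(\|F_1\|_{1,\eps}+\|F_2\|_{H^1}+\eps\|F_2\|_{H^2}\big).
\end{align*}
The dual of $\cV$ in the $L^2$ pairing is $\cV'$. Note that
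$\sum_i\|X_i\xi\|\ls\eps^{-1/2}\|\xi\|_\cV$, and that multiplication by smooth
functions is bounded on $\cV$ and on $\cF$.

Oscillation in time is measured by averages over intervals $I\subset[0,T']$:
\begin{gather*}
\|G\|_{[\tau]}=\inf_P\big(\tau^{1/2}\|P\|_\cP+\|G-P\|_{L^{3/2}}\big),\qquad
[G]=\sup_I\frac1{|I|}\Big\|\int_IG\,dt\Big\|_{[|I|]},\\
\|G\|_\cG=[G]+\eps^{1/2}\|G\|_{L^\infty L^2}.
\end{gather*}
In particular $[\partial_tP]\le\|P\|_{C^{1/2}\cP}$. Coefficients are measured in the
algebra $\bA$ with the norm
\[
\|m\|_\bA=\sup_t\Big(\|m\|_{L^\infty}+\eps\|\nabla m\|_{L^\infty}
+\sum\nolimits_i\|X_im\|_{L^3}\Big)+\|m\|_{C^{1/2}H^1_\eps}.
\]
The quantity that we will control is
\[
\sN=\|h\|_{L^\infty H^2}+\|w\|_{L^\infty\cY}+\|h\|_{C^{1/2}H^{1/2}}+\|w\|_{C^{1/2}H^1_\eps}.
\]
From \eqref{ext} and the inequalities of Sobolev, Agmon and Brezis-Gallouet, and
from the trace inequality, we have
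\begin{equation}\label{emb}
\begin{gathered}
\Lambda^{-1}\|\eta\|_{W^{1,\infty}}+\eps\|\nabla^2\eta\|_{L^\infty}+\|\nabla^2\eta\|_{L^3}
+\eps\|\nabla^3\eta\|_{L^3}\ls\|h\|_{H^2},\\
\|\eta\|_\cS+\|\nabla\eta\|_\cS+\|\nabla^2\eta\|_\cS+\|\eta_r/r\|_\cS
+\eps\|\nabla^3\eta\|_\cS\ls\|h\|_{H^2},\\
\|w\|_{L^\infty}+\eps\|\nabla w\|_{L^\infty}+\|\nabla w\|_{L^3}+\|\nabla w\|_\cS
+\eps\|\nabla^2w\|_\cS\ls\|w\|_\cY .
\end{gathered}
\end{equation}
Hence $\|\eta\|_\bA+\|\nabla\eta\|_\bA\ls\Lambda\sN$ and $\|w\|_\bA\ls\sN$.

Finally, let $J_0=\det\nabla\Theta$ and
$a_0=J_0\nabla\Theta^{-1}\nabla\Theta^{-\top}$, where $\nabla\Theta^{-1}$ is the
inverse matrix. Put
\[
\Delta_0=J_0^{-1}\dv(a_0\nabla\,\cdot\,),\qquad L=-\eps\Delta_0+\eps^{-1}f''(\bar u).
\]
Thus $\Delta_0$ is the Laplacian of the metric pulled back by $\Theta_t$, which is
$dr^2+\gamma_{ij}(t,r,s)ds^ids^j$ in the tube. By $\langle L\xi,\xi'\rangle$ we mean
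the symmetric form of $L$ on $H^1$ for the measure $J_0\,dx$. Let $\sT_tG=\nabla\psi$,
where $\dv(a_0\nabla\psi)=\dv G$. By elliptic regularity $\sT_t$ is bounded on $L^p$
for $1<p<\infty$. Differentiating along $X_i$ shows that it is also bounded on
$\cP$. It is $C^1$ in $t$ on these spaces.

\subsection{Technical lemmas}
We call $m$ a \emph{multiplier of size} $C$ if $|m|\le C$ and
$|\nabla m|\le C\eps^{-1}e_\eps+m_1$ with $\|m_1\|_{L^3}\le C$. Functions in
$\cO(1,1)$ are multipliers.

\begin{lemma}\label{lem:el}
\begin{enumerate}
\item[(i)] $\eps^{-1/2}\|e_\eps S\|\ls\|S\|_\cS\ls\eps^{-1/2}\|S\|_{1,\eps}$. A
multiplier of size $C$ acts on $\cS$ with norm $\ls C$. If $w$ is normalized, then
$\|w\|_\cS\ls\eps^{1/2}\|w\|_{H^1}$.
\item[(ii)] $\sum_i\|X_iS\|_{\cV'}\ls\min(\|S\|_\cS,\|S\|_{W^{1,3/2}})$.
\item[(iii)] $\eps^{1/2}\|F\|_\cV+\sum_i\|X_iF\|_{-1}\ls\|F\|_\cF$ and
$\sum_i\|X_i\dv P\|_{-1}\ls\|P\|_\cP$. If $F$ has mean zero, then
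$\|\nabla\Delta^{-1}F\|_\cP\ls\|F\|_\cF$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first two claims follow from $S=S|_\Gamma+\int_0^r\partial_rS$, the trace
inequality and $H^1\subset L^6$. If $w$ is normalized, then
$\eps^{-1}\|\langle w\rangle\|_{L^2}\ls\|\langle w\rangle\|_{H^1}\ls\eps^{1/2}\|w\|_{H^1}$.
Moreover $\eps^{-1}\langle w\rangle$ differs from a fixed multiple of $w|_\Gamma$ by
$O(\eps^{1/2}\|\nabla w\|)$ in $L^2(\Gamma)$.

(ii) Against $g\theta$, move $X_i$ onto $g$. This gives the bound
$\eps^{-1/2}\|e_\eps S\|\,\|g\|_{H^1}$. Now use (i), or the fact that $W^{1,3/2}$ has
traces in $L^2$ on the surfaces $r=\text{const}$. Against $w$, use
$\|w\|\le\eps^{1/2}\|w\|_{\cV_0}$ or $\|w\|_{L^3}\ls\|w\|_{\cV_0}$.

(iii) Let $g=F_2|_\Gamma$. The trace inequality bounds $\eps^{1/2}\|g\|_{H^1}$, and
Hardy's inequality bounds $\|(F_2-g)\theta\|_{1,\eps}$, by
$\|F_2\|_{H^1}+\eps\|F_2\|_{H^2}$. This gives the bound in $\cV$. Next, $F$ differs
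from $\dv(F_2\chi q(r/\eps)\bn)$ by a function in $L^2$, and
$F_2\chi q(r/\eps)\bn\in\cP$. The other claims follow by commuting $X_i$ with $\dv$,
and from the boundedness of $\nabla\Delta^{-1}\dv$ on $\cP$.
\end{proof}

The next lemma concerns a fixed time $t$. We put
\[
|\xi|_0=\eps^{1/2}\|\xi\|_\cV+\sum\nolimits_i\|X_i\xi\|_{-1},\qquad
|\xi|_1=\eps^{1/2}\|\nabla L\xi\|+\sum\nolimits_i\|X_i\xi\|_\cV .
\]

\begin{lemma}\label{lem:static}
Every $\xi\in H^1$ can be written uniquely as $\xi=w-\eta\bar u_r$, with a height $h$
and a normalized $w$. Moreover:
\begin{enumerate}
\item[(a)] $\|\xi\|_\cV\sim\|h\|_{H^1}+\|w\|_{\cV_0}$ and
$\|h\|_{H^{-1}}\ls\|\xi\|_{-1}+\eps^{1/2}\|\xi\|_\cV$. Also
$\|\xi\|_\cF\ls\|h\|_{H^{1/2}}+\|w\|_{1,\eps}\ls|\xi|_0$.
\item[(b)] $L$ and $[X_i,L]$ are uniformly bounded from $\cV$ to $\cV'$, and
\[
\langle L\xi,\xi\rangle\ge c\|\xi\|_\cV^2-C\|\xi\|_{-1}^2 .
\]
\item[(c)] The map $(h,w)\mapsto L\xi$ is uniformly bounded from $H^2\times\cY$ to
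$\cS$, and uniformly Lipschitz in $t$. Conversely, if $\xi\in H^3$ and
$\partial_n\xi=0$ on $\partial\cD$, then $\|h\|_{H^2}+\|w\|_\cY\ls|\xi|_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The normalization reads $\pi(h\langle\bar u_r\rangle)=-\pi\langle\xi\rangle$. Up
to $O(\eps)$ in $C^2$, the function $\langle\bar u_r\rangle$ is the positive constant
$\langle\theta\rangle$. This determines $h$, and
\begin{equation}\label{hk}
\|h\|_{H^k}\ls\|\langle\xi\rangle\|_{H^k}\qquad(k=0,1,2).
\end{equation}
We have $\sup_r|r|^{-1}\|\eta-h\|_{L^2(\Gamma)}\ls\|h\|_{H^1}$ and
$\bar u_r-\theta\in\cO(1,\eps)$. Hence
$\|\eta\bar u_r-h\theta\|_{\cV_0}\ls\|h\|_{H^1}$, which gives
$\|\xi\|_\cV\ls\|h\|_{H^1}+\|w\|_{\cV_0}$.

Conversely, let $\xi=g\theta+w'$ be nearly optimal. Since
$\eps^{-1}\|\langle w'\rangle\|_{L^2}+\|\langle w'\rangle\|_{H^1}\ls\|w'\|_{\cV_0}$, we
get
\[
\|(g+h)\theta\|_{\cV_0}\ls\eps^{-1}\|g+h\|_{L^2}+\|g+h\|_{H^1}\ls\|\xi\|_\cV .
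\]
This proves the equivalence. Testing any decomposition $\xi=g\theta+w'$ with
$\omega^{-1}\chi\phi(s)$ gives
\begin{equation}\label{gweak}
\|g\|_{H^{-1}}\ls\|\xi\|_{-1}+\|w'\|,
\end{equation}
and hence the bound on $\|h\|_{H^{-1}}$. The bound on $\|\xi\|_\cF$ follows from
\eqref{ext}.

For the last inequality we test $\xi$ with $\omega^{-1}\sE\sD h$. We have
$\sE\sD h=(1-\Delta_\Gamma)\sE\sD^{-1}h$ and
$\|\sE\sD^{-1}h\|_{H^2}\ls\|h\|_{H^{1/2}}$. So the result is at most
$C|\xi|_0\|h\|_{H^{1/2}}$. The part $w$ contributes at most
$C\|w\|\|h\|_{H^{1/2}}$. Finally
$\iint\theta\,\sE h\,\sE\sD h\,dr\,ds\ge c\|h\|_{H^{1/2}}^2$, and replacing $\theta$
by $\bar u_r$ costs $C\eps\|h\|_{L^2}\|h\|_{H^1}$, which is absorbed.

(b) Differentiating $\mu(u^A_\eps)\circ\Theta$ in $r$ and using \eqref{struct} gives
\begin{equation}\label{Lur}
L\bar u_r=\partial_r\big(\mu(u^A_\eps)\circ\Theta\big)+\eps[\partial_r,\Delta_0]\bar u\in\cO(1,1).
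\end{equation}
Put $\tilde\theta=\chi\bar u_r$. Then $L\tilde\theta\in\cO(1,1)$ and
$X_i\tilde\theta\in\cO(1,\eps)$ for $i\ge1$. We may use $\tilde\theta$ in place of
$\theta$ in the definition of $\cV$. For $g=g(s)$, with products taken in the
metric,
\begin{equation}\label{Lg}
L(g\tilde\theta)=gL\tilde\theta-2\eps\nabla g\cdot\nabla\tilde\theta-\eps\tilde\theta\Delta_0g .
\end{equation}
The last two terms involve only tangential derivatives. After one tangential
integration by parts in the last one, each term is bounded in $\cV'$ by
$C\|g\|_{H^1}$. The form is symmetric and clearly bounded on $\cV_0$, so it is
bounded on $\cV$.

Let $i\ge1$. Applying $X_i$ to \eqref{Lg} shows that $[X_i,L](g\tilde\theta)$ consists
of terms of the same type and of $-L(gX_i\tilde\theta)$. Here
$\|gX_i\tilde\theta\|_{\cV_0}\ls\|g\|_{H^1}$. On $\cV_0$ we use
$[X_i,L]=-\eps[X_i,\Delta_0]+O(1)$. For $|r|\le2r_0$ the second order part of
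$[X_i,\Delta_0]$ is tangential. Therefore
\[
|\langle[X_i,L]w',\xi'\rangle|\ls\eps\|\nabla w'\|\Big(\sum\nolimits_j\|X_j\xi'\|
+\|\nabla\xi'\|_{L^2(\cD\setminus\operatorname{supp}\chi)}\Big)+\|w'\|\|\xi'\|
\ls\|w'\|_{\cV_0}\|\xi'\|_\cV .
\]

For coercivity, write $\xi=g\tilde\theta+w'$ with $\int w'\theta\,dr=0$ for every $s$.
Remove from the form the tangential gradient on $\{|r|<2r_0\}$, and call the rest
$\mathfrak q$. The operator $-\partial_z^2+f''(q)$ on $\mathbb R$ has kernel
$\mathbb Rq'$ and a spectral gap, and $f''(\bar u)=f''(q(r/\eps))+O(\eps)$. Hence
$\mathfrak q(w',w')$ controls $\|w'\|_{\cV_0}^2$, except for the tangential gradient
that was removed. By \eqref{Lur},
\[
|\mathfrak q(g\tilde\theta,g\tilde\theta)|+|\mathfrak q(g\tilde\theta,w')|
\ls\|g\|_{L^2}^2+\|g\|_{L^2}\|w'\| .
\]
Since $g=\int\xi\theta\,dr\big/\!\int\tilde\theta\theta\,dr$, the removed term
$\eps\|\nabla_s\xi\|^2$ controls $\|\nabla g\|_{L^2}^2$, and then
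$\eps\|\nabla_sw'\|^2$, up to $C(\|g\|_{L^2}^2+\|w'\|^2)$. Thus
\[
\langle L\xi,\xi\rangle\ge c\big(\|g\|_{H^1}^2+\|w'\|_{\cV_0}^2\big)-C\|g\|_{L^2}^2 .
\]
We conclude with $\|g\|_{L^2}^2\le\|g\|_{H^1}\|g\|_{H^{-1}}$ and \eqref{gweak}.

(c) Expand $L(\eta\bar u_r)$ as in \eqref{Lg}. It is a combination of $\eta$,
$\nabla\eta$, $\nabla^2\eta$ and $\eta_r/r$. The coefficients are smooth multiples of
$L\bar u_r$, $\eps\nabla_s\bar u_r$, $\eps\bar u_r$ and $\eps r\bar u_{rr}$. These and
$f''(\bar u)$ are multipliers, and so are their time derivatives. Now \eqref{emb}
gives the first claim.

For the converse, the operation $\langle\cdot\rangle$ commutes with $X_i$. So
\eqref{hk} gives $\|h\|_{H^2}\ls|\xi|_1$. By (b) we have
$\sum_i\|X_iL\xi\|_{\cV'}\ls|\xi|_1$. Every function in $L^2(\Gamma)$ is a sum
$\sum_iX_ig_i$ with $g_i\in H^1$. Testing with $g_i\theta$ therefore bounds
$\int\theta\,L\xi\,\omega\,dr$ in $L^2(\Gamma)$ by $C|\xi|_1$. This average differs
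from a positive multiple of $L\xi|_\Gamma$ by $O(\eps^{1/2}\|\nabla L\xi\|)$. With
Poincar\'e's inequality we obtain $\|L\xi\|_\cS\ls|\xi|_1$. Hence $S:=Lw$ satisfies
$\|S\|_\cS\ls|\xi|_1$.

Let $S_2$ be $S$ multiplied by a cut-off that vanishes for $|r|\le\eps$ and equals
$1$ outside $|r|\le2\eps$. Then $\|S_2\|_{H^1}\ls\eps^{-1/2}\|S\|_\cS$, and
$\phi=w-\frac\eps2S_2$ is normalized. By (a) and (b),
$\langle L\phi,\phi\rangle\ge c\|\phi\|_{\cV_0}^2$ for small $\eps$. On the other
hand $|S-\frac12f''(\bar u)S_2|\ls(e_\eps+\eps)|S|$, so
\[
\langle L\phi,\phi\rangle\ls\|(e_\eps+\eps)S\|\|\phi\|+\eps^2\|\nabla S_2\|\|\nabla\phi\|
\ls\eps\|S\|_\cS\|\phi\|_{\cV_0}.
\]
This gives $\|w\|_{H^1}\ls\eps^{1/2}\|S\|_\cS$, and then $\|w\|_\cS\ls\eps\|S\|_\cS$ by
Lemma \ref{lem:el}(i). Elliptic regularity for
$-\eps\Delta_0w=S-\eps^{-1}f''(\bar u)w$ bounds $\eps^{3/2}\|w\|_{H^3}$.
\end{proof}

The following product estimate is what allows $\sigma<1/2$.

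\begin{lemma}\label{lem:young}
Let $[G]_+=[G]+\eps\|G\|_{L^\infty L^2}$. Then
\[
[mG]\ls\Lambda\|m\|_\bA[G]_+,\qquad
\Big|\int_0^t\!\!\int_\cD G\cdot P\Big|\ls\Lambda\|P\|_{C^{1/2}L^6}[G]_+ .
\]
If $\sT_t$ is any $C^1$ family of operators on both $\cP$ and $L^{3/2}$, then
$[\sT G]\ls(\sup\|\sT\|+T'\sup\|\dot\sT\|)[G]$.
\end{lemma}

\begin{proof}
Let $\|m\|_\bA=1$. Bisect $I$ repeatedly, $O(\Lambda)$ times, until the pieces are
shorter than $\eps^6$. Write $m_{I'}$ for the value of $m$ at the left end of a piece
$I'$, and $\hat I'$ for the parent of $I'$. Then
\[
\int_ImG=m_I\int_IG+\sum_{I'\ne I}(m_{I'}-m_{\hat I'})\int_{I'}G
+\sum_{I'\text{ finest}}\int_{I'}(m-m_{I'})G .
\]
The first term is bounded as required, because $m_I$ acts on $L^{3/2}$ and on $\cP$.
For the latter use $\|(X_im)P\|\le\|X_im\|_{L^3}\|P\|_{L^6}$.

We estimate the other terms in $L^{3/2}$. The integral $\int_{I'}G$ is the sum of a
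field of size $|I'|^{1/2}[G]$ in $L^6$ and a field of size $|I'|[G]$ in $L^{3/2}$. The
difference $m_{I'}-m_{\hat I'}$ is bounded, and has size $|I'|^{1/2}$ in $L^2$. So the
product has size $|I'|[G]$, and each generation contributes $C|I|[G]$. On a finest
piece, $\|m-m_{I'}\|_{L^6}\ls|I'|^{1/6}\le\eps$. So the last sum is
$\ls|I|\eps\|G\|_{L^\infty L^2}$.

The second inequality follows from the same expansion with $P$ in place of $m$. The
third follows by one integration by parts in time.
\end{proof}

\subsection{An equation for the error}
For a height $h(t)$ let $\Psi=\mathrm{id}+\eta\bn$ and $\Phi=\Theta\circ\Psi$. A
tilted layer is wider in the direction $r$. We account for this by
\[
\alpha=\big(1+\gamma^{ij}(t,\eta,s)\,\partial_i\eta\,\partial_j\eta\big)^{-1/2},\qquad
b=q(\alpha r/\eps)-q(r/\eps),
\]
where $\partial_i=\partial/\partial s^i$. We define $w$, $y$, $\nu$ and $\xi$ by
\begin{equation}\label{ansatz}
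\tilde u\circ\Phi=\bar u+b+w,\qquad y=b+w,\qquad
\tilde\mu\circ\Phi=\bar\mu+\nu,\qquad\xi=w-\eta\bar u_r .
\end{equation}
We choose $h$ so that $w$ is normalized. For $|r|\le\eps$ we have $\eta=h$, and $b$
is odd in $r$. So this condition is the finite-dimensional equation
\begin{equation}\label{gauge}
\pi\big\langle(\tilde u\circ\Theta)(r+h(s),s)-\bar u\big\rangle=0 .
\end{equation}
Its derivative in $h$ is $h'\mapsto\pi(h'\langle\partial_r(\bar u+y)\rangle)$. By
\eqref{emb}, this is uniformly positive on $L^2(\Gamma)$ when $\Lambda\sN$ is small.
The left side of \eqref{gauge} is Lipschitz in $t$ by \eqref{crude}. The implicit
function theorem therefore gives a Lipschitz solution $h$ with $h(0)=0$ and
$w(0)=0$. It can be continued as long as $\Lambda\sN$ is small.

\begin{prop}\label{prop:nl}
Suppose that $\sN\le\Lambda^{-3}$ and $|Z_1|_*\le\frac12$ on $[0,T']$. Then
\begin{align}
\partial_t(J_0\xi-F)&=\dv(a_0\nabla\nu+G_0+G),\label{L1}\\
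\nu&=L\xi+S_0+S,\label{L2}
\end{align}
where $F(0)=0$, $\|G_0\|\ls\|h\|_{H^{1/2}}+\|w\|$ and
$S_0=\eta\,\partial_r(\mu(u^A_\eps)\circ\Theta)$. The size
$\sS:=\|F\|_{C^{1/2}\cF}+\|G\|_\cG+\|S\|_{L^\infty\cS}$ of the sources satisfies
\begin{equation}\label{Sbound}
\sS\ls\Lambda^2\rho+\Lambda^2(\sN+\Lambda\rho+\eps^{1/2})(\sN+\|\nabla\nu\|_\cG).
\end{equation}
\end{prop}

\begin{proof}
The hypotheses of Lemma \ref{lem:split} hold by \eqref{emb}. Note that
$|b|\ls|\nabla\eta|^2e_\eps$, $\|b\|_\bA\ls\Lambda^2\sN^2$ and $\|y\|_\bA\ls\sN$.

\emph{Step 1: The chemical potential.} Let $\Delta_\eta$ be the Laplacian pulled
back by $\Phi$, and put
\[
\mathcal M(h,w)=-\eps\Delta_\eta(\bar u+y)+\eps^{-1}f'(\bar u+y).
\]
We claim that the second derivative of $\mathcal M\colon H^2\times\cY\to\cS$ is
$O(\Lambda^2)$ on the ball of radius $\Lambda^{-3}$. Outside the support of $\chi$
the nonlinear part is $\eps^{-1}(3\bar uw^2+w^3)$. There the claim holds, because $w$
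is a multiplier and $\|\eps^{-1}w\|_\cS\le\|w\|_\cY$.

In the tube write $\bar u+y=q_\alpha+w_1$, where $q_\alpha=q(\alpha r/\eps)$. By
\eqref{struct}, $w_1-w$ is bounded in $\cY$. The terms of $\mathcal M$ that contain
$w_1$ are
\[
-\eps\Delta_\eta w_1+\big(f''(q_\alpha)+3q_\alpha w_1+w_1^2\big)\eps^{-1}w_1 .
\]
Here $\Delta_\eta w_1=A:\nabla^2w_1+(m+m'\nabla^2\eta)\cdot\nabla w_1$, with $A,m,m'$
smooth functions of $(t,x,\eta,\nabla\eta)$. Since $q''=f'(q)$, the remaining terms
equal
\[
\eps^{-1}q''(\alpha r/\eps)\big(1-|\nabla(\alpha r)|_A^2\big)-q'(\alpha r/\eps)\Delta_\eta(\alpha r).
\]
We have
$A^{rr}=(1+\gamma^{ij}(t,r+\eta,s)\partial_i\eta\,\partial_j\eta)/(1+\eta_r)^2$. By
the choice of $\alpha$, the quotient $(1-|\nabla(\alpha r)|^2_A)/r$ is therefore a
combination of $1$, $\eta_r/r$, $\nabla^2\eta$ and $r(\nabla^2\eta)^2$. The
coefficients are smooth in $(t,x,\eta,\nabla\eta)$. Likewise $\Delta_\eta(\alpha r)$
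is such a combination of $1$, $\nabla^2\eta$, $r(\nabla^2\eta)^2$ and
$r\nabla^3\eta$.

Thus every term of $\mathcal M$ is a product of two factors. The first is one of
\[
1,\quad\eta_r/r,\quad\nabla^2\eta,\quad\eps\nabla^3\eta,\quad
\eps^{-1}w_1,\quad\nabla w_1,\quad\eps\nabla^2w_1 .
\]
By \eqref{emb}, each of these is a bounded affine map into $\cS$. The second factor
is a smooth function of $\eta$, $\nabla\eta$, $\eps\nabla^2\eta$ and $w_1$, multiplied
by functions of the form $q_\alpha$ or $(r/\eps)^iq^{(j)}(\alpha r/\eps)$ with $j\ge1$.
By \eqref{emb}, it is a multiplier whose $k$-th derivative in $(h,w)$ has size
$O(\Lambda^k)$. This proves the claim.

The term $b$ is quadratic in $h$, and
$\Delta_\eta U=(\Delta_0(U\circ\Psi^{-1}))\circ\Psi$. So the derivative of
$\mathcal M$ at $0$ is $L\xi+S_0$. Now
$\nu=\mathcal M(h,w)-\mathcal M(0,0)+S_e\circ\Phi-r^A_\eps\circ\Theta$. With
\eqref{Se} we obtain \eqref{L2} and $\|S\|_\cS\ls\Lambda^2\sN^2+\Lambda\rho$.

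\emph{Step 2: The conservation law.} Let $J=\det\nabla\Phi$,
$a=J\nabla\Phi^{-1}\nabla\Phi^{-\top}$ and $\bc=J\nabla\Phi^{-1}\partial_t\Phi$. For
any path of diffeomorphisms with parameter $\varkappa$ and any fixed $g$,
\begin{equation}\label{transport}
\partial_\varkappa(J\,g\circ\Phi)=\dv\big(J\nabla\Phi^{-1}\partial_\varkappa\Phi\;g\circ\Phi\big).
\end{equation}
Hence $U=\bar u+y$ satisfies
$\partial_t(JU)-\dv(\bc U)=\dv(a\nabla(\bar\mu+\nu))+J\dot B\circ\Phi$.

Write $J=(1+\eta_r)\hat J(t,x,\eta)$ and
$\Xi=\int_0^\eta\hat J(t,x,\eta')\,d\eta'=J_0\eta+O(\eta^2)$. Then
$J=J_0+\dv(\Xi\bn)$ and $\bc=\bc_1(t,x,\eta,\nabla\eta)+\partial_t\Xi\,\bn$, with
$\bc_1$ smooth. Let $\bc_0=\bc_1(t,x,0,0)$. Subtracting the equation for $\bar u$
gives
\begin{equation}\label{cons}
\partial_t(Jy-\Xi\bar u_r)=\dv\big(a\nabla\nu+y\,\partial_t\Xi\,\bn+G_0\big)+J\dot B\circ\Phi,
\end{equation}
where
\[
G_0=(a-a_0)\nabla\bar\mu+(\bc_1-\bc_0)\bar u+\bc_1y-\Xi\,\partial_t\bar u\,\bn .
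\]
By \eqref{struct}, $|G_0|\ls|\eta|+|\nabla\eta|+|w|$. This is the claimed bound for
$G_0$. Next,
\[
Jy-\Xi\bar u_r-J_0\xi=(J-J_0)w+Jb-(\Xi-J_0\eta)\bar u_r .
\]
The functions $(J-J_0)w$, $Jb$, $\Xi-J_0\eta$ and $\nabla(\Xi-J_0\eta)$ are
$O(\Lambda^2\sN^2)$ in $\bA$. So this difference is $O(\Lambda^2\sN^2)$ in
$C^{1/2}\cF$, and we include it in $-F$. Lemma \ref{lem:young} gives
$\|(a-a_0)\nabla\nu\|_\cG\ls\Lambda^2\sN\|\nabla\nu\|_\cG$, and we include this term in
$G$.

\emph{Step 3: The transport term.} Differentiate \eqref{gauge} in $t$. We have
$\partial_t(\tilde u\circ\Theta)=(\Delta\tilde\mu+\dot B)\circ\Theta+O(|\nabla\tilde u|\circ\Theta)$.
For a height $\phi$, the test function $\phi(s)\zeta((r-h)/\eps)$ has norm
$\ls\eps^{1/2}\|\phi\|_{L^2}$ in $L^2$ and $\ls\eps^{-1/2}\|\phi\|_{L^2}$ in $H^1$.
Since $\|\dot B\|\ls\Lambda\rho\,\eps^{-3/2}$ and $\|\nabla\tilde u\|\ls\eps^{-1/2}$,
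we obtain
\[
\eps\|\partial_th\|_{L^2}\ls\eps^{1/2}+\eps^{1/2}\|\nabla\nu\|+\Lambda\rho .
\]
By \eqref{ext},
$\|\partial_t\Xi\|_{L^3}+\sup_r\|\partial_t\Xi\|_{L^2(\Gamma)}\ls\|\partial_th\|_{L^2}+\sN$.
We also have $\|w\|_{L^6}\ls\eps^{1/2}\sN$ and $|b|\ls\sN e_\eps$. Hence
\[
\eps^{1/2}\|y\,\partial_t\Xi\|\ls\eps(\|\partial_th\|_{L^2}+\sN)\sN .
\]
Moreover $[\partial_t\Xi\,\bn]\ls\|\Xi\|_{C^{1/2}H^1}\ls\sN$. By Lemma
\ref{lem:young}, $\|y\,\partial_t\Xi\,\bn\|_\cG$ is bounded by the last term of
\eqref{Sbound}. We include this term in $G$.

\emph{Step 4: The noise.} For $j\ge1$ the function $B_j$ vanishes at the ends of each
grid interval $I$ of length $\tau_{j-1}$. For $j=0$ take $I=[0,T]$. Let $t_I$ be the
left end of $I$, and put
\[
F_j(t)=J(t_I)\,B_j(t)\circ\Phi_{t_I}\qquad(t\in I).
\]
Then $F_j$ is continuous and obeys the bounds for $B_j$ in Lemma \ref{lem:noise}. So
$F_B=\sum F_j$ satisfies
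\[
\|F_B(t)-F_B(t')\|_{1,\eps}\ls\Lambda\rho\sum\nolimits_j\min\big(\tau_j^{1/2},|t-t'|\tau_j^{-1/2}\big)
\ls\Lambda\rho|t-t'|^{1/2}.
\]
Apply \eqref{transport} to the path that interpolates linearly between
$(t_I,\eta(t_I))$ and $(t,\eta(t))$. This gives
$J\dot B_j\circ\Phi=\partial_tF_j+\dv G_j$. The displacement along the path is
$\ls\tau_j^{1/2}$ in $L^6$, by \eqref{ext} and the H\"older bound on $h$. Therefore
\[
\|G_j\|_{L^{3/2}}+\eps^{1/2}\|G_j\|\ls\tau_j^{1/2}\big(\|\dot B_j\|+\eps^{1/2}\|\dot B_j\|_{L^3}\big)
\ls\Lambda\rho .
\]
There are $O(\Lambda)$ levels, so $G_B=\sum G_j$ is $O(\Lambda^2\rho)$ in
$L^\infty L^{3/2}$ and in $\cG$. We include $F_B$ in $F$ and $G_B$ in $G$. This
completes the proof.
\end{proof}

\subsection{The linear estimate}
We first freeze the coefficients at a time $t_*$, and mark the frozen objects with a
star. Means and pairings are taken for the measure $J_*dx$. Let
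$\sK=(-\Delta_*)^{-1}$ on functionals of mean zero. The operator
$\cA=-\Delta_*L_*$ is self-adjoint for the inner product $\langle\cdot,\sK\cdot\rangle$.
By Lemma \ref{lem:static}(b), it is bounded below uniformly in $\eps$, and its form
domain carries the norm of $\cV$. For $g\in H^{-1}$ of mean zero put
\begin{align*}
\|g\|_{(\tau)}={}&\eps^{1/2}\inf_{g_1}\big(\tau^{1/2}\|g_1\|_\cV+\|g-g_1\|_{-1}\big)\\
&+\inf_{g=g_1+\Delta_*\Sigma}\sum\nolimits_i\big(\tau^{1/2}\|X_ig_1\|_{-1}+\|X_i\Sigma\|_{\cV'}\big),
\end{align*}
where $g_1$ has mean zero and $\Sigma\in H^1$. Lemma \ref{lem:el} and the $L^{3/2}$
bound for $\sT$ give
\begin{equation}\label{src}
\|F\|_{(\tau)}\ls\tau^{1/2}\|F\|_\cF,\quad\|\Delta_*S\|_{(\tau)}\ls\|S\|_\cS,\quad
\|J_*^{-1}\dv G\|_{(\tau)}\ls\eps^{1/2}\|G\|+\|G\|_{[\tau]} .
\end{equation}

\begin{lemma}\label{lem:sg}
For $j=0,1$ and for $\tau>0$ below a small constant,
\[
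|\cA^je^{-\tau\cA}g|_1+\tau^{-1/2}|\cA^je^{-\tau\cA}g|_0\ls\tau^{-1-j}\|g\|_{(\tau)} .
\]
\end{lemma}

\begin{proof}
Let $(\lambda+\cA)\xi=g$, with $|\arg\lambda|\le3\pi/4$ and $|\lambda|$ large. We
claim that
\begin{equation}\label{res}
|\xi|_1+|\lambda|^{1/2}|\xi|_0\ls\|g\|_{(1/|\lambda|)} .
\end{equation}
The spectral theorem gives
\[
\|\cA\xi\|_{-1}+|\lambda|^{1/2}\|\xi\|_\cV\ls|\lambda|^{-1/2}\|g_1\|_\cV+\|g-g_1\|_{-1}.
\]
This bounds the terms on the left of \eqref{res} that carry the factor $\eps^{1/2}$.

For the other terms write $g=g_1+\Delta_*\Sigma$. Up to a constant,
\begin{equation}\label{var}
\lambda\sK\xi+L_*\xi=\sK g_1-\Sigma .
\end{equation}
We test with the complex conjugate of $\xi$ and use coercivity. This gives
\[
|\lambda|^{1/2}\|\xi\|_{-1}+\|\xi\|_\cV\ls|\lambda|^{-1/2}\|g_1\|_{-1}+\|\Sigma\|_{\cV'} .
\]
For $i\ge1$ let $\tilde X_i\xi=J_*^{-1}\dv(J_*\xi X_i)$. It has mean zero, and it
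differs from $X_i\xi$ by a smooth multiple of $\xi$. Applying $X_i$ to \eqref{var}
gives
\[
(\lambda\sK+L_*)\tilde X_i\xi=X_i\sK g_1-X_i\Sigma+\lambda(\sK\tilde X_i-X_i\sK)\xi
+(L_*\tilde X_i-X_iL_*)\xi .
\]
The operator $\sK\tilde X_i-X_i\sK$ is bounded from $H^{-1}$ to $H^1$, since
$[X_i,\Delta_*]$ has order two. In particular
$\|X_i\sK g_1\|_{H^1}\ls\|X_ig_1\|_{-1}+\|g_1\|_{-1}$. By Lemma \ref{lem:static}(b), the
last commutator is bounded from $\cV$ to $\cV'$. Testing with the conjugate of
$\tilde X_i\xi$, and using the previous estimate, proves \eqref{res}.

Now write $e^{-\tau\cA}$ as an integral of $e^{\lambda\tau}(\lambda+\cA)^{-1}$ over the
usual sectorial contour with $|\lambda|\ge1/\tau$. On this contour
$\|g\|_{(1/|\lambda|)}\le\|g\|_{(\tau)}$, and the lemma follows.
\end{proof}

\begin{prop}\label{prop:lin}
In the situation of Proposition \ref{prop:nl},
\[
\sN+\|\nabla\nu\|_\cG+\|\nu\|_{L^\infty\cS}\ls\Lambda^5\sS+\eps^K .
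\]
\end{prop}

\begin{proof}
All these norms are finite for fixed $\eps$. Let $z=J_0\xi-F$. By \eqref{L1} it has
integral zero, and $\|z\|_{C^{1/2}\cF}\ls\sN+\sS$. We put
\[
\sL=\sup_t\big(\|h\|_{H^{1/2}}+\|w\|_{1,\eps}\big),
\]
so that $\|G_0\|_\cG+\|S_0\|_{L^\infty\cS}\ls\sL\ls\sN$.

\emph{Step 1: The potential.} By \eqref{L2} and Lemma \ref{lem:static}(c),
$\|\nu\|_\cS\ls\sN+\sS$. Let $P=\nabla\Delta^{-1}z$. By Lemma \ref{lem:el}(iii),
$\|P\|_{C^{1/2}\cP}\ls\sN+\sS$. Equation \eqref{L1} says that
$\nabla\nu=\sT_t(\partial_tP-G_0-G)$. So Lemma \ref{lem:young} gives
\begin{equation}\label{nu}
\|\nabla\nu\|_\cG+\|\nu\|_{L^\infty\cS}\ls\sN+\sS .
\end{equation}

\emph{Step 2: The $H^{-1}$-norm.} Let $-\dv(a_0\nabla\psi)=z$, so that
$\int z\psi\sim\|z\|_{-1}^2$ and $\nabla\psi=-\sT_tP$. By \eqref{L1} and \eqref{L2},
\[
\frac12\frac d{dt}\int z\psi+\langle L\xi,\xi\rangle
\le C\|z\|_{-1}^2-\int J_0(S_0+S)\xi-\int(G_0+G)\cdot\nabla\psi+\int\nu F .
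\]
We have
\[
\Big|\int J_0S_0\xi\Big|\ls\|h\|_{L^2}(\|h\|_{L^2}+\|w\|),\qquad
\Big|\int J_0S\xi\Big|\ls\sS\|\xi\|_\cV,\qquad\|G_0\|\ls\|\xi\|_\cV .
\]
Use $\|h\|_{L^2}^2\le\|h\|_{H^1}\|h\|_{H^{-1}}$ and Lemma \ref{lem:static}(a),(b). These
three terms are then absorbed by $\langle L\xi,\xi\rangle$, up to
$C(\|z\|_{-1}^2+\sS^2)$.

Next write $F=F^0+m(t)\theta$, where $F^0$ has mean zero. Then
\[
\int\nu F=-\int\nabla\nu\cdot\nabla\Delta^{-1}F^0+O(\sS\|\nu\|_\cS).
\]
By Lemma \ref{lem:young} and \eqref{nu}, the time integrals of $\int\nu F$ and of
$\int G\cdot\nabla\psi$ are $\ls\Lambda\sS(\sN+\sS)$. Gronwall's lemma gives
\begin{equation}\label{weak}
\sup_t\|\xi\|_{-1}^2\ls\Lambda\sS(\sN+\sS).
\end{equation}

\emph{Step 3: Freezing the coefficients.} Let $\tau_+=c_1\Lambda^{-2}$, where $c_1$ is
a small constant. Fix $t_*\le T'$, and consider the times $t\ge0$ in
$[t_*-\tau_+,t_*]$. Put
\[
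\xi_*=w-\sE(h+m(t))\,\bar u_r(t_*),\qquad F_*=\xi_*-J_*^{-1}z ,
\]
where the constant $m(t)$ is chosen so that $\xi_*$, and hence $F_*$, has mean zero.
Then \eqref{L1} and \eqref{L2} become
\[
\partial_t(\xi_*-F_*)+\cA\xi_*=\Delta_*S_*+J_*^{-1}\dv G_*,
\]
with $S_*=S_0+S+L\xi-L_*\xi_*$ and $G_*=G_0+G+(a_0-a_*)\nabla\nu$.

The functions $J_0$ and $\bar u_r-\theta$ are Lipschitz in time with values in
$W^{1,\infty}$, for the norm $\|\cdot\|_{L^\infty}+\eps\|\nabla\cdot\|_{L^\infty}$.
Therefore $\|m\|_{C^{1/2}}+\|F_*\|_{C^{1/2}\cF}\ls\sS+\tau_+^{1/2}\sN$. We estimate
$S_*$ by Lemma \ref{lem:static}(c), and $G_*$ by \eqref{nu} and the last part of Lemma
\ref{lem:young}. On our window this gives
\[
\sS_*:=\|m\|_{C^{1/2}}+\|F_*\|_{C^{1/2}\cF}+\|G_*\|_\cG+\|S_*\|_{L^\infty\cS}
\ls\sS+\sL+\tau_+^{1/2}\sN .
\]
Let
\[
\cI(\tau)=F_*(t_*)-F_*(t_*-\tau)+\int_{t_*-\tau}^{t_*}\big(\Delta_*S_*+J_*^{-1}\dv G_*\big)dt .
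\]
By \eqref{src}, $\|\cI(\tau)\|_{(\tau')}\ls\tau'\sS_*$ whenever $\tau\le\tau'$.
Duhamel's formula, integrated by parts, reads
\begin{equation}\label{duh}
\xi_*(t_*)=e^{-\tau\cA}\big(\xi_*(t_*-\tau)+\cI(\tau)\big)+\int_0^\tau\cA e^{-t'\cA}\cI(t')\,dt' .
\end{equation}

\emph{Step 4: The strong norms.} Take $\tau=\min(t_*,\tau_+)$ in \eqref{duh}. If
$\tau=t_*$, then $\xi_*(t_*-\tau)=0$. Otherwise
$\|\xi_*(t_*-\tau)\|_\cF\ls\sL+\sS+\tau_+\sN$, since $|m|\ls\sS+\tau_+\sN$. Apply
$e^{-\tau_-\cA}$, where $\tau_-$ is a high power of $\eps$. Lemma \ref{lem:sg} gives
\[
|e^{-\tau_-\cA}\xi_*(t_*)|_1\ls\tau_+^{-1/2}(\sL+\sS+\tau_+\sN)
+\sS_*\Big(1+\int_0^\tau\frac{dt'}{t'+\tau_-}\Big).
\]
The last bracket is $\ls\Lambda$.

By \eqref{crude}, $\|\xi_*\|_{H^{25/8}}\le\eps^{-C}(1+\sS)$. So $\cA\xi_*$ has a bound
of the same kind in $H^{-7/8}$, which is the interpolation space with parameter
$1/16$ between $H^{-1}$ and the form domain. Hence
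\[
|(1-e^{-\tau_-\cA})\xi_*(t_*)|_1\le\eps^{-C}\tau_-^{1/32}(1+\sS)\le\eps^K(1+\sS)
\]
for a suitable power $\tau_-$. With Lemma \ref{lem:static}(c) we have thus bounded
$\|h(t_*)\|_{H^2}+\|w(t_*)\|_\cY$, for every $t_*$, by a constant times
\[
\mathsf B:=\Lambda\big(\sS+\sL+\tau_+^{1/2}\sN\big)+\tau_+^{-1/2}(\sS+\sL)+\eps^K .
\]

For the H\"older seminorms let $\tau\le\min(t_*,\tau_+)$ be arbitrary, and use
\[
(e^{-\tau\cA}-1)\xi_*=\int_0^\tau e^{-t'\cA}\Delta_*L_*\xi_*\,dt'
\]
in \eqref{duh}. Lemma \ref{lem:sg} and \eqref{src} give
\[
|\xi_*(t_*)-\xi_*(t_*-\tau)|_0\ls\tau^{1/2}\big(\sS_*+\|L_*\xi_*(t_*-\tau)\|_\cS\big)
\ls\tau^{1/2}\mathsf B .
\]
By Lemma \ref{lem:static}(a), this bounds the increments of $h$ in $H^{1/2}$ and of
$w$ in $H^1_\eps$. For $\tau>\tau_+$ these increments are at most
$2\sL\le2\tau^{1/2}\mathsf B$. Hence $\sN\ls\mathsf B$. We choose $c_1$ so small that the
term $\Lambda\tau_+^{1/2}\sN$ is absorbed, and obtain
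\[
\sN\ls\Lambda(\sS+\sL)+\eps^K .
\]

\emph{Step 5: Conclusion.} Interpolating between $H^2$ and $H^{-1}$, and using Lemma
\ref{lem:static}(a), we get
\[
\sL\ls\big(\sN\sup\nolimits_t\|\xi\|_{-1}\big)^{1/2}+\eps^{1/4}\sN .
\]
Therefore $\sN\ls\Lambda\sS+\Lambda^2\sup_t\|\xi\|_{-1}+\eps^K$. Inserting \eqref{weak}
gives $\sN\ls\Lambda^5\sS+\eps^K$. Together with \eqref{nu} this proves the
proposition.
\end{proof}

\subsection{Final step}
Let $T_\eps$ be the supremum of the times $T'\le T$ such that \eqref{split} and
\eqref{gauge} are solvable on $[0,T']$, with
\[
\sN\le\Lambda^{-8}\qquad\text{and}\qquad|Z_1|_*\le\tfrac12 .
\]
Interpolation in \eqref{crude} shows that $w\in C_tH^3\cap C^{17/32}_tH^1$, and $h$
is Lipschitz. So $\sN$ is continuous in $T'$ and tends to $0$ as $T'\to0$. In
particular $T_\eps>0$.

Let $T'<T_\eps$. We have $\eps^K\le\rho\le\Lambda^{-16}$. When we insert \eqref{Sbound}
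into Proposition \ref{prop:lin}, the quadratic term has a factor $O(\Lambda^{-1})$ and
is absorbed. Hence
\begin{equation}\label{final}
\sN+\|\nabla\nu\|_\cG+\|\nu\|_{L^\infty\cS}\ls\Lambda^7\rho .
\end{equation}
Also $|Z_1|_*\ls\Lambda\rho$ by \eqref{Se}. For small $\eps$ these bounds are at most
half of those in the definition of $T_\eps$. Since the solution and $h$ can be
continued, $T_\eps=T$. By uniqueness, $u_\eps=\tilde u+Z$ on $[0,T]$.

It remains to estimate $R$. Recall that $\delta=\Lambda^8\rho$. With
$\hat u=\tilde u\circ\Theta$ we have
\[
R\circ\Theta=\hat u-\bar u+Z\circ\Theta,\qquad
\hat u-\bar u=(\bar u\circ\Psi^{-1}-\bar u)+y\circ\Psi^{-1}.
\]
By \eqref{emb} and \eqref{final},
$\|\eta\|_{W^{1,\infty}}+\|y\|_{L^\infty}+\eps\|\nabla y\|_{L^\infty}\ls\delta$. By
\eqref{struct}, the norms of $\bar u\circ\Psi^{-1}-\bar u$ in $L^1$, $L^\infty$ and $H^1$
are bounded by constants times $\delta$, $\min(1,\delta/\eps)$ and $\delta\eps^{-3/2}$.
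Finally $|Z|_*\ls\delta$, and in case (a) also $\|Z\|_{L^2H^1}\ls\delta$. This proves the
bounds in $L^p$ and in $L^2H^1$.

For the $H^{-1}$-norm, apply \eqref{transport} to $\hat u$ along the path
$\Psi_\varkappa=\mathrm{id}+\varkappa\eta\bn$. This gives
\begin{equation}\label{euler}
\begin{gathered}
J_0(\hat u-\bar u)=Jy-\Xi\bar u_r-\dv\mathcal E,\\
\mathcal E=\bn\int_0^1\hat J(t,x,\varkappa\eta)\,\eta\,(\hat u\circ\Psi_\varkappa-\bar u)\,d\varkappa .
\end{gathered}
\end{equation}
As above, $\|\hat u\circ\Psi_\varkappa-\bar u\|\ls\delta^{1/2}$, so
$\|\mathcal E\|\ls\delta^{3/2}$. Since $\|Jy-\Xi\bar u_r\|_{-1}\ls\delta$, we obtain
$\|R\|_{-1}\ls\delta$. This completes the proof of Theorem \ref{thm:main}.\qed

\subsection{Proof of Theorem \ref{thm:sharp}}
Now $\rho=\eps^\sigma$. Fix a smooth $g\ne0$ on $\Gamma$ with mean zero. Let $\phi$ solve
\[
-\dv(a_0(0)\nabla\phi)=\omega^{-1}g\theta,\qquad\int J_0(0)\phi=0 .
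\]
Then $\|\nabla\phi\|_{L^6}\ls1$ by Lemma \ref{lem:el}(iii). As $\eps\to0$, the function
$\phi\circ\Theta_0^{-1}$ converges in $L^2$ to a single layer potential $\phi_0\ne0$ of
mean zero.

Choose a dyadic time $\tau=\tau_j\sim\Lambda^{-20}$. In Step 4 of Proposition
\ref{prop:nl}, the levels finer than $j$ vanish at time $\tau$, and the others are
frozen at time $0$. Therefore
\[
\int F_B(\tau)\phi=\eps^\sigma\big\langle\cW(\tau),\Pi(\phi\circ\Theta_0^{-1})\big\rangle .
\]
The right side is a centered Gaussian variable with variance at least $c\rho^2\tau$. Its
modulus exceeds $\Lambda^{-1}\rho\tau^{1/2}$ with probability tending to one.

Now test \eqref{cons} with $\phi$ and integrate over $[0,\tau]$. We use \eqref{final}
throughout. We have $|\int a_0(0)\nabla\nu\cdot\nabla\phi|\ls\|\nu\|_\cS\ls\delta$. The term
$(a_0-a_0(0))\nabla\nu$ contributes $O(\tau^{3/2}\delta)$, by the last part of Lemma
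\ref{lem:young}. The terms $G_0$ and $G_B$ contribute $O(\tau\delta)$. By Steps 2 and 3 of
Proposition \ref{prop:nl}, the quadratic terms contribute $O(\eps^c\rho)$ for some $c>0$.
Since $\tau\delta\sim\Lambda^{-2}\rho\tau^{1/2}$, we conclude that
\[
\Big|\int(Jy-\Xi\bar u_r)(\tau)\,\phi\Big|\ge c\Lambda^{-11}\rho
\]
with probability tending to one. By \eqref{euler} and $\|Z\|\ls\eps^{3/2}\delta$, this gives
$\|R(\tau)\|_{-1}\ge\Lambda^{-12}\rho$ for small $\eps$.\qed

\begin{thebibliography}{99}

\bibitem{AM} H.~Abels, A.~Marquardt, \emph{Sharp interface limit of a
Stokes/Cahn-Hilliard system, Part I: Convergence result}, Interfaces Free Bound.
23 (2021).

\bibitem{AS} H.~Abels, S.~Schaubeck, \emph{Sharp interface limit for the
Cahn-Larch\'e system}, arXiv:1403.1151.

\bibitem{ABC} N.~D.~Alikakos, P.~W.~Bates, X.~Chen, \emph{Convergence of the
Cahn-Hilliard equation to the Hele-Shaw model}, Arch. Rational Mech. Anal. 128
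(1994), 165--205.

\bibitem{ABNP} D.~Antonopoulou, L.~Ba\v nas, R.~N\"urnberg, A.~Prohl,
\emph{Numerical approximation of the stochastic Cahn-Hilliard equation near the
sharp interface limit}, Numer. Math. 147 (2021); arXiv:1905.11050.

\bibitem{ABK} D.~C.~Antonopoulou, D.~Bl\"omker, G.~D.~Karali, \emph{The sharp
interface limit for the stochastic Cahn-Hilliard equation}, Ann. Inst. Henri
Poincar\'e Probab. Stat. 54 (2018), 280--298; arXiv:1507.07469.

\bibitem{BM} L.~Ba\v nas, J.~D.~Mukam, \emph{Improved estimates for the sharp
interface limit of the stochastic Cahn-Hilliard equation with space-time white
noise}, Interfaces Free Bound. 26 (2024), 563--586.

\bibitem{BYZ} L.~Ba\v nas, H.~Yang, R.~Zhu, \emph{Sharp interface limit of
stochastic Cahn-Hilliard equation with singular noise}, Potential Anal. 59 (2023),
497--518.

\bibitem{Ch94} X.~Chen, \emph{Spectrum for the Allen-Cahn, Cahn-Hilliard, and
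phase-field equations for generic interfaces}, Comm. Partial Differential Equations
19 (1994), 1371--1395.

\bibitem{Ch96} X.~Chen, \emph{Global asymptotic limit of solutions of the
Cahn-Hilliard equation}, J. Differential Geom. 44 (1996), 262--311.

\bibitem{Cook} H.~E.~Cook, \emph{Brownian motion in spinodal decomposition}, Acta
Metall. 18 (1970), 297--306.

\bibitem{DPD} G.~Da Prato, A.~Debussche, \emph{Stochastic Cahn-Hilliard equation},
Nonlinear Anal. 26 (1996), 241--263.

\bibitem{Ha} E.~Hanzawa, \emph{Classical solutions of the Stefan problem}, T\^ohoku
Math. J. 33 (1981), 297--335.

\bibitem{Pego} R.~L.~Pego, \emph{Front migration in the nonlinear Cahn-Hilliard
equation}, Proc. Roy. Soc. London Ser. A 422 (1989), 261--278.

\bibitem{YZ} H.~Yang, R.~Zhu, \emph{Weak solutions to the sharp interface limit of
stochastic Cahn-Hilliard equations}, arXiv:1905.09182.

\bibitem{Yo} L.~C.~Young, \emph{An inequality of the H\"older type, connected with
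Stieltjes integration}, Acta Math. 67 (1936), 251--282.

\end{thebibliography}
\end{document}
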